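# $1^+$ $T_{QQ}$ States Within QCD Sum Rules at NNLO

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the QCD sum rules for the axial-vector $T_{QQ\bar u\bar d}$ states ($Q=c,b$) from factorized NLO to non-factorized NNLO. For any heavy-quark mass, we prove that through $O(\alpha_s^2)$ the $T_{QQ}$ correlator is fixed by the $\Xi_{QQ}$, $\Lambda_Q$ and heavy-meson correlators, plus $11/4$ times the non-factorized part of the $J/\psi\,\pi$ correlator. This gives a ratio in which all NLO corrections and all lowest-order condensate terms up to dimension six cancel, without vacuum saturation. Near threshold, we obtain the NNLO term of the Laplace mass sum rule in closed form and sum the leading Coulomb terms to all orders. The usual double ratio $T_{cc}/X_c$ instead retains an NLO term of 30–40 MeV, against a quoted error of 6 MeV. Finally, we discuss the masses that follow from ground-state dominance.

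## 1. Introduction

Albuquerque, Narison and Rabetiarivony [1,2] studied the $1^+$ XTZ states with Laplace sum rules (LSR) and their double ratios (DRSR), improving on [3]. They included factorized NLO corrections and condensates up to dimension six. Their most precise result, $M_{T_{cc}}=3886(6)$ MeV, relies on the cancellation of systematic errors between the $T_{cc}$ and $X_c(3872)$ channels. Complete NLO perturbative corrections have been published for the $Z_c$ [4] and for light tetraquarks [5]. We know of no non-factorized $O(\alpha_s^2)$ result for the $T_{QQ}$.

In this work we obtain two such results: a reduction formula exact in the quark mass, Eq. (4), and an explicit threshold formula, Eq. (17). We use them to construct ratios whose cancellations can be proved.

The closest earlier idea is heavy diquark–antiquark symmetry [6]. For $m_Q\to\infty$ it gives the Eichten–Quigg mass relation [7], which has been tested with ratios of lattice correlators [8] and in quark models [9]. That mass relation is not new here. What is new is an identity between correlators at finite mass, including its $O(\alpha_s^2)$ term. We assemble graphs in coordinate space, as in [5], and use the colour operators of [10].

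## 2. The sum rules and their ratios

The LSR for the spin-one part $\Pi_1$ of the correlator are

$$
{\cal L}_n(\tau)=\int^{t_c}ds\,s^n e^{-s\tau}\,\frac1\pi{\rm Im}\,\Pi_1(s),\qquad {\cal R}=\frac{{\cal L}_1}{{\cal L}_0}=-\frac{d\ln{\cal L}_0}{d\tau}. \tag{1}
$$

We also use the Euclidean correlators $S_H(t)$ between the points $0$ and $x=(\mathbf 0,t)$. By Lorentz invariance and the spectral representation, they contain the same information.

### 2.1 The interpolating operators

We write antiquarks as charge-conjugate fields. All valence lines then run from $0$ to $x$ with the same Dirac Feynman rules, and differ only in their colour generators $T_i^a$. Lines 1 and 2 are heavy, and lines 3 and 4 are light.

| $H$ | Lines | Colour state | Channel |
|---|---|---|---|
| $T$ | $QQ\bar u\bar d$ | $\bar3\otimes3$ | $T_{QQ}$ |
| $\Xi$ | $QQq$ | singlet | $\Xi_{QQ},\ \Xi^*_{QQ}$ |
| $\Lambda$ | $Qud$ | singlet | $\Lambda_Q$ |
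| $D$ | $Q\bar q$ | singlet | $D,D^*$ or $B,B^*$ |
| $V$ | $Q\bar Q$ | singlet | $J/\psi$ or $\Upsilon$ |
| $\pi$ | $\bar ud$ | singlet | pion |
| $Z$ | $(Q\bar Q)(\bar ud)$ | $1\otimes1$ | $J/\psi\,\pi$ or $\Upsilon\pi$ |

*Table 1. The channels used. Colour states have unit norm.*

With $P_\pm=(1\pm\gamma_4)/2$, a single light line $X$ and a light pair $X\otimes X'$ are contracted as

$$
\langle X\rangle=\tfrac12{\rm tr}(P_+X),\qquad \langle X\otimes X'\rangle=\tfrac14{\rm tr}\big(X\gamma_5CX'^TC^{-1}\gamma_5\big). \tag{2}
$$

The first is a spin average. The second is the $C\gamma_5$ diquark, or the pion current, and is symmetric in $X$ and $X'$.

The heavy Dirac indices stay open, so each $S_H$ is a matrix, equal at lowest order (LO) to a product of free propagators. Contracting $S_T$ with $C\gamma_\mu$ gives the correlator of the current used in [1],

$$
{\cal O}_T^\mu\propto\epsilon_{ijk}\epsilon_{mnk}\,(Q_i^TC\gamma^\mu Q_j)(\bar u_m\gamma_5C\bar d_n^T). \tag{3}
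$$

We treat the two heavy lines as distinct flavours. For identical quarks, the exchange contraction only doubles $S_T$ and $S_\Xi$. For the vector current, Furry's theorem forbids annihilation graphs in $V$ and $Z$ through $O(\alpha_s^2)$.

We write $S_{\Lambda,i}$ and $S_{D,i}$ for the singly heavy correlators acting on heavy line $i$. By rotation and parity invariance, they are combinations of $P_+$ and $P_-$.

## 3. The $T_{QQ}(1^+)$ correlator at NNLO

**Theorem 1.** *In perturbation theory with $m_u=m_d=0$, for all heavy-quark masses and all $t>0$,*

$$
\boxed{\;S_T=\tfrac12(\lambda_1+\lambda_2)\,S_\Xi+\tfrac{11}{4}\,\big(S_Z-S_VS_\pi\big)+O(\alpha_s^3),\qquad \lambda_i\equiv S_{\Lambda,i}\,S_{D,i}^{-1}.\;} \tag{4}
$$

The proof takes the next three steps.

### Colour structures

We work in a covariant gauge. The self-energies sum to full, colour-diagonal propagators: $s_1,s_2$ for the heavy lines and $\sigma\gamma_4$ for a massless line. Every other graph ties some lines together.

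Let $\tau_{ij}=T_i^aT_j^a$. Through $O(\alpha_s^2)$, the complete list of colour factors is as follows.

1. One exchange, with any vertex or propagator correction, gives a multiple of $\tau_{ij}$. This includes the three-gluon vertex with two legs on one line. The multiple is the same for quarks and antiquarks.
2. The ladder on two lines gives $\tau_{ij}^2$, and the crossed ladder gives $\tau_{ij}^2+\frac32\tau_{ij}$.
3. Two exchanges sharing one line give $\frac12\{\tau_{ij},\tau_{ik}\}\pm\frac12[\tau_{ij},\tau_{ik}]$. A three-gluon vertex joining three lines gives a multiple of the same commutator.
4. Two disjoint exchanges give $\tau_{ij}\tau_{kl}$.

The commutator is proportional to $f^{abc}T_i^aT_j^bT_k^c$. It can therefore be written as a commutator with any one of $\tau_{ij},\tau_{ik},\tau_{jk}$. Every state in Table 1 with three or more lines is an eigenvector of one of these, because any three lines include $\{1,2\}$ or $\{3,4\}$. Its expectation value therefore vanishes.

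In a baryon every $\tau_{ij}$ equals $-2/3$, and in a meson it equals $-4/3$. On four-line singlets, colour conservation gives

$$
\tau_{12}=\tau_{34},\qquad\tau_{13}=\tau_{24},\qquad\tau_{14}=\tau_{23},\qquad\tau_{12}+\tau_{13}+\tau_{14}=-\tfrac43 . \tag{5}
$$

Take lines 1 and 3 to be a quark and an antiquark. Then $\tau_{13}$ is $-4/3$ for a singlet pair and $1/6$ for an octet pair.

In $T$, Eq. (5) and the symmetry $3\leftrightarrow4$ give $\langle\tau_{13}\rangle=-1/3$, so the singlet probability is $1/3$. In $Z$ one has $\langle\tau_{13}\rangle=0$, so it is $1/9$. These probabilities fix $\langle\tau_{13}^2\rangle$, and Eq. (5) gives the remaining entries of Table 2.

| State | $\tau_{12}$ | $\langle\tau_{13}\rangle=\langle\tau_{14}\rangle$ | $\langle\tau_{13}^2\rangle=\langle\tau_{14}^2\rangle$ | $\langle\tau_{13}\tau_{14}\rangle$ |
|---|---|---|---|---|
| $T$ | $-2/3$ | $-1/3$ | $11/18$ | $-7/18$ |
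| $Z$ | $-4/3$ | $0$ | $2/9$ | $-2/9$ |

*Table 2. Colour expectation values.*

### Colourless factors

A massless line carries an odd number of Dirac matrices. Eq. (2) then gives

$$
\langle X\otimes\sigma\gamma_4\rangle=\tfrac\sigma4\,{\rm tr}(X\gamma_4)=\sigma\,\langle X\rangle . \tag{6}
$$

A graph that attaches to one light line thus has the same colourless value whether that line is alone or belongs to the pair. Interchanging lines 3 and 4 also leaves the value unchanged. Hence the same few quantities occur in all seven channels.

We multiply each quantity from the left by the inverse full heavy propagators, and divide by $\sigma$ for each light line. A hat denotes a correlator normalized in this way. For $i=1,2$ we define:

- $a,\ b,\ h_i$: the coefficients of the terms linear in $\tau$ for the pairs $(12),(34),(i3)$, through $O(\alpha_s^2)$;
- $A,\ B,\ E_i$: the ladder plus crossed ladder on these same pairs;
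- $U_i,\ W_i,\ F,\ J_i,\ G$: the double exchanges $(12)(i3)$, $(34)(i3)$, $(13)(23)$, $(i3)(i4)$, $(13)(24)$, each summed over the orderings of its vertices.

The double exchange $(12)(34)$ equals $ab$. A symbol without its index denotes the sum over $i$, for example $h=h_1+h_2$.

### The reduction formula

Inserting the colour factors and counting both light lines gives

$$
\begin{aligned}
\hat S_T&=1-\tfrac23(a+b+h)+\tfrac49(A+B+ab+U+W)+\tfrac{11}9(E+G)-\tfrac79F-\tfrac7{18}J,\\
\hat S_\Xi&=1-\tfrac23(a+h)+\tfrac49(A+U+E+F),\\
\hat S_{\Lambda,i}&=1-\tfrac23(b+2h_i)+\tfrac49(B+2W_i+2E_i+J_i),\\
\hat S_{D,i}&=1-\tfrac43h_i+\tfrac{16}9E_i .
\end{aligned}\tag{7}
$$

Dividing the last two lines,

$$
\lambda_i/\sigma=1-\tfrac23b+\tfrac49\,(B+2W_i-2E_i+J_i-2bh_i).
$$

The matrices $\lambda_i$ commute with $s_1s_2$, and $b$ is a number. In the product with $\hat S_\Xi$, the terms $E$ and $bh$ cancel:

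$$
\frac{\lambda_1+\lambda_2}{2\sigma}\,\hat S_\Xi=1-\tfrac23(a+b+h)+\tfrac49\big(A+B+ab+U+W+F+\tfrac12J\big).
$$

Subtracting this from $\hat S_T$ leaves a single combination:

$$
\hat S_T-\frac{\lambda_1+\lambda_2}{2\sigma}\,\hat S_\Xi=\tfrac{11}9\,\Omega,\qquad \Omega\equiv E+G-F-\tfrac12J . \tag{8}
$$

In $Z$, the colour factors of $h$, $U$ and $W$ vanish. The terms $a,b,A,B,ab$ build up $\hat S_V\hat S_\pi$. Table 2 gives for the rest

$$
\hat S_Z-\hat S_V\hat S_\pi=\tfrac49\,\Omega . \tag{9}
$$

Eqs. (8) and (9) prove Eq. (4). ∎

### Renormalization and a check

The proof applies to the bare correlators. It also applies when the currents are minimally subtracted with open spinor indices, as in [11]. That subtraction acts on the colourless factor of each graph, and it factorizes for graphs on disjoint lines. The contractions (2) are made afterwards, in four dimensions. Other schemes amount to finite redefinitions of the currents.

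As a check, replace both heavy lines by the same static Wilson line. Summing over orderings then gives $E=F$ and $J=2G$. Thus $\Omega=0$, as diquark–antiquark symmetry requires.

### The ratio

Project each heavy line with $P_+$, and each heavy pair on spin one. The correlators become numbers, and Eq. (4) reads

$$
\frac{S_T\,S_D}{S_\Xi\,S_\Lambda}=\left(\frac{S_Z}{S_V\,S_\pi}\right)^{11/4}+O(\alpha_s^3). \tag{10}
$$

The NLO corrections cancel completely. The only NNLO correction left is two-gluon exchange between a heavy singlet and a light singlet. All ratios below use these projected correlators.

## 4. The condensate contributions

**Theorem 2.** *For arbitrary light-quark masses, the relation $S_T=\frac12(\lambda_1+\lambda_2)S_\Xi$ holds*

- *through $O(\alpha_s)$ for the coefficients of the unit operator, of $\langle\bar qq\rangle$ and of the four-quark condensates;*
- *at lowest order for all operators with gluon fields up to dimension six.*

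*The light flavours may be chosen independently in $(T,\Lambda)$ and in $(\Xi,D)$. To the same accuracy,*

$$
Y\equiv\frac{S_T}{S_\Lambda\sqrt{S_V}}=1 . \tag{11}
$$

*Proof.* Let $\ell$ be the light system, either one line or the pair. By charge conjugation we may take it to be a colour triplet. Let $\sigma_\ell$ be the sum of all light-side terms with no gluon attached to a heavy line. It includes the condensates, and we need no assumption on their values.

At the stated orders, the gluon legs on the heavy lines come from one gluon propagator or from one vacuum average. There are two cases.

*(a) All legs lie on heavy lines.* They are contracted with $\delta^{ab}$ or $f^{abc}$. Since $f^{abc}T^aT^b=\frac{3i}2T^c$, the result is a one-line term $u_i$ or a two-line term $-\tau_{12}w$. Neither depends on $\ell$.

*(b) The heavy and light sides are connected.* The heavy side then carries one leg, except in $\langle G^3\rangle$, where it may carry two legs contracted with $f^{abc}$. With ${\cal P}$ the antitriplet projector of the heavy pair,

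$$
{\cal P}\,T_i^a\,{\cal P}=\tfrac12(T_1^a+T_2^a)\,{\cal P},\qquad {\cal P}\,f^{abc}T_1^aT_2^b\,{\cal P}=0 .
$$

Both follow from the symmetry $1\leftrightarrow2$. Two legs on the same line reduce to one generator, as in (a). Each heavy quark therefore contributes half of the term $k_i^\ell$ found for a single heavy antiquark with the same light system.

With $s_i$ now the free propagators, and to first order in $u_i$, $w$ and $k_i^\ell$,

$$
\begin{aligned}
S_{QQ\ell}&=s_1s_2\,\sigma_\ell\big[1+u_1+u_2+\tfrac23w+\tfrac12(k_1^\ell+k_2^\ell)\big],\\
S_{\bar Q\ell,i}&=s_i\,\sigma_\ell\big[1+u_i+k_i^\ell\big],\\
S_V&=s_1s_2\big[1+u_1+u_2+\tfrac43w\big].
\end{aligned}\tag{12}
$$

Products of two of these small terms lie beyond the stated orders. Substituting Eq. (12) gives both relations. ∎

Theorem 2 covers every condensate retained in [1,2]. It does not cover dimension seven and above, or radiative corrections to the condensates containing gluon fields.

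## 5. The Laplace sum rule at NNLO near threshold

We now evaluate the perturbative correction. Let $m$ be the pole mass, $\kappa=mt\gg1$, and $\alpha=\alpha_s(\mu)$ with $n_f$ light flavours.

### Factorization

We expand by regions [12]. The leading-power factorization of Coulomb and ultrasoft gluons is that of [13].

*Hard modes* give $t$-independent coefficients. At $O(\alpha)$ they also generate an operator with a sextet heavy pair, which does not interfere with the antitriplet at leading power. Its square has the same $t$-dependence as the LO term, so it adds only an $O(\alpha^2)$ constant.

*The light quarks* have energies of order $1/t$ and are ultrasoft. At leading power they see only the total colour of the heavy pair, which acts as the Wilson line of a heavy baryon. The first correction is the dipole coupling $\mathbf r\cdot\mathbf E$, of relative size $\kappa^{-1/2}$. It is odd in $\mathbf r$, so a single insertion vanishes in an S-wave correlator (see also [14]).

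Two dipole insertions, and the quadrupole, magnetic and recoil couplings, are $O(\alpha/\kappa)$. One more Coulomb gluon raises them only to $O(\alpha^2\kappa^{-1/2})$.

*Potential and soft modes* give the Green function of the heavy pair. We call its ratio to the free one $K_c$, where $c=-\tau_{12}$.

Up to $t$-independent factors, it follows that

$$
S_T/S_T^{\rm LO}=K_{2/3}\,\Theta,\qquad S_\Lambda/S_\Lambda^{\rm LO}=\Theta,\qquad S_V/S_V^{\rm LO}=K_{4/3}, \tag{13}
$$

where $\Theta$ is the radiative factor of the static $\Lambda_Q$ correlator. Here and in Eqs. (15) and (17), the omitted $O(\alpha)$ and $O(\alpha^2)$ terms vanish as $\kappa^{-1/2}$, up to logarithms.

A singlet pair has no leading-power coupling to the light quarks. The right-hand side of Eq. (10) is therefore constant in $t$ up to $O(\alpha^2/\kappa)$, again up to logarithms.

### The heavy pair

Take a spin-one pair with velocity $v$ in any colour representation. The potential terms in Eqs. (3), (A.1) and (A.2) of [14] multiply its free spectral density by

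$$
1+\frac{\pi c\alpha}{2v}\Big[1+\frac\alpha{4\pi}\Big(a_1-\beta_0\ln\frac{4m^2v^2}{\mu^2}\Big)\Big]+\frac{\pi^2c^2\alpha^2}{12v^2}-\alpha^2c\Big(3+\frac{2c}3\Big)\ln v , \tag{14}
$$

where $\beta_0=11-\frac23n_f$ and $a_1=\frac{31}3-\frac{10}9n_f$. The annihilation term in the erratum to [14] is absent for $QQ$ and for a singlet $Q\bar Q$.

We average Eq. (14) with the weight $v^2e^{-\kappa v^2}dv$. The required averages are

$$
\langle v^{-1}\rangle=2\sqrt{\kappa/\pi},\quad \langle v^{-2}\rangle=2\kappa,\quad \langle v^{-1}\ln v^2\rangle=-\langle v^{-1}\rangle(\ln\kappa+\gamma_E),\quad \langle\ln v\rangle=-\tfrac12\ln\kappa+{\rm const}.
$$

Taking the logarithm,

$$
\ln K_c=c\alpha\sqrt{\pi\kappa}\,\Big[1+\frac\alpha{4\pi}\Big(a_1+\beta_0\ln\frac{\mu^2te^{\gamma_E}}{4m}\Big)\Big]+\frac{\pi(\pi-3)}6\,c^2\alpha^2\kappa+\alpha^2c\Big(\frac32+\frac c3\Big)\ln\kappa+{\rm const}. \tag{15}
$$

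### The light cloud

Eqs. (21) and (37) of [15] give the static $\Lambda_Q$ spectral density and the anomalous dimension of its current:

$$
\rho\propto\omega^5\Big[1+\frac\alpha{4\pi}\Big(16\ln\frac\mu{2\omega}+\frac{16\pi^2}9+\frac{728}{15}\Big)\Big],\qquad
\gamma_\Lambda=-8\,\frac\alpha{4\pi}+\frac{16\zeta(2)+40n_f-796}9\Big(\frac\alpha{4\pi}\Big)^2 .
$$

Put $L=\ln(\mu te^{\gamma_E}/2)$. The Laplace transform replaces $\ln(\mu/2\omega)$ by $L-137/60$, so the one-loop bracket becomes $16L+12+16\pi^2/9$. Solving $d\ln\Theta/d\ln\mu=-2\gamma_\Lambda$ then gives

$$
\ln\Theta=\frac{4\alpha}\pi L+\frac{\alpha^2}{\pi^2}\,L\,(\beta_0L+\xi)+{\rm const},\qquad
\xi=\beta_0\Big(\frac32+\frac{2\pi^2}9\Big)+\frac{199}{18}-\frac{\pi^2}{27}-\frac{5n_f}9 . \tag{16}
$$

### Mass from LSR at NNLO

Write $s=(2m+\omega)^2$ and identify $t=4m\tau$. Up to $\omega$-independent factors, the kernels of ${\cal L}_0$ and of $S_T$ are both $e^{-\omega t}[1+O(1/\kappa)]$. Their difference affects only the constants and the omitted terms.

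With $\kappa=4m^2\tau$ and no continuum cut, Eqs. (13), (15) and (16) yield

$$
\boxed{\begin{aligned}
\ln\frac{{\cal L}_0}{{\cal L}_0^{\rm LO}}&={\rm const}+\alpha\Big[\frac23\sqrt{\pi\kappa}+\frac{4L}\pi\Big]+\alpha^2N(\tau),\\
N(\tau)&=\frac{2\pi(\pi-3)}{27}\,\kappa+\frac{\sqrt{\pi\kappa}}{6\pi}\Big[a_1+\beta_0\ln(\mu^2\tau e^{\gamma_E})\Big]+\frac{31}{27}\ln\kappa+\frac{L(\beta_0L+\xi)}{\pi^2}.
\end{aligned}} \tag{17}
$$

The NNLO correction to the mass sum rule is $\delta{\cal R}=-\alpha^2\,dN/d\tau$. The unknown two-loop constant drops out.

A finite $t_c$ requires the spectral function. Since ${\cal L}_0^{\rm LO}\propto e^{-\kappa}t^{-15/2}$, one expands the exponential of Eq. (17) and replaces each relative factor $t^p$ by $\omega^{-p}\,\Gamma(\frac{15}2)/\Gamma(\frac{15}2-p)$. Logarithms follow by differentiating in $p$.

### Coulomb terms to all orders

The leading terms $(\alpha\sqrt\kappa)^n$ of $K_c$ sum to $\Phi(c\alpha\sqrt\kappa/2)$, where [16]

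$$
\Phi(z)=1+2\sqrt\pi\,z+4\sqrt\pi\sum_{k\ge2}\frac{\zeta(k)\,z^k}{\Gamma\!\big(\frac{k-1}2\big)} .
$$

Coulomb resummation was applied to doubly heavy baryon sum rules in [17].

In the ratio $Y$ of Eq. (11), the factor $\Theta$ cancels. So does every term of Eq. (15) linear in $c$, including the running-coupling term. With $z=\frac23\alpha\sqrt\kappa$,

$$
\ln Y={\rm const}+\ln\Phi(z/2)-\tfrac12\ln\Phi(z)-\tfrac4{27}\,\alpha^2\ln\kappa . \tag{18}
$$

This contains all $t$-dependent $O(\alpha^2)$ terms that survive at large $\kappa$, and the leading term of every higher order. By Theorem 2, $Y$ has no $O(\alpha)$ term at any $\kappa$. Expanding,

$$
\ln\Phi(z/2)-\tfrac12\ln\Phi(z)=-0.0741z^2-0.0175z^3-0.0027z^4-\cdots .
$$

Define the effective masses $M_H(t)=-d\ln(t^{3/2}S_H)/dt$. Eq. (18) becomes

$$
\begin{aligned}
M_T(t)&=M_\Lambda(t)+\tfrac12M_V(t)+\frac3{4t}+\Delta(t),\\
t\,\Delta(t)&=0.0741z^2+0.0263z^3+0.0054z^4+\cdots+\tfrac4{27}\alpha^2 .
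\end{aligned}\tag{19}
$$

This calibrates the $T_{QQ}$ correlator on the $\Lambda_Q$ and quarkonium channels alone.

## 6. The $T_{cc}(1^+)$ state

### The ratio $r_{T_{cc}/X_c}$

The $X_c$ current of [1] has the colour structure $(cq)_{\bar3}(\bar c\bar q)_3$. By Table 2, its $c\bar c$ pair has the mean Coulomb factor $c=1/3$, whereas the $cc$ pair in $T_{cc}$ has $c=2/3$.

At leading power, the ratio of the two correlators therefore contains the factor $1+\frac13\alpha\sqrt{\pi\kappa}$. This factor multiplies the perturbative and quark-condensate terms alike. Without a continuum cut, it shifts the mass difference by

$$
\delta(M_{T_{cc}}-M_{X_c})=-\frac\alpha{12}\sqrt{\frac\pi\tau}. \tag{20}
$$

At the stability point of [1], $\tau\simeq1.3\ {\rm GeV}^{-2}$ and $\kappa\simeq10$. The shift is about $-30$ to $-40$ MeV for $\alpha=0.22$–$0.30$. This is a leading-power estimate, but it shows that radiative corrections cannot be assumed to cancel in this DRSR to 6 MeV. The same term cancels identically in Eqs. (10) and (11).

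### Mass from the new ratio

The numerical hadron masses below need an extra assumption, as in any DRSR. We assume that excited states and continua cancel in Eq. (10), and we neglect the $O(\alpha^2/\kappa)$ variation of its right-hand side. Then

$$
M_T=\overline M_\Xi+M_\Lambda-\overline M_D, \tag{21}
$$

where bars denote spin averages. This is the relation of [7].

The inputs of [7] are $\overline M_{\Xi_{cc}}=3663$, $M_{\Lambda_c}=2286$ and $\overline M_D=1975$ MeV. They give 3974 MeV, about 100 MeV above the observed state.

The truncated OPE obeys Theorem 2 exactly. An analysis of it that reproduces both these three masses and $T_{cc}(3875)$ must therefore obtain the extra 100 MeV from its treatment of the continuum.

## 7. The $T_{cc\bar u\bar s}(1^+)$ mass

Apply Theorem 2 to the light pairs $\bar u\bar s$ and $\bar u\bar d$, with the same $\Xi$ and $D$. To the accuracy of that theorem, and for all $t$,

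$$
\frac{S_{T_{QQ\bar u\bar s}}}{S_{T_{QQ\bar u\bar d}}}=\frac{S_{\Xi_Q}}{S_{\Lambda_Q}}, \tag{22}
$$

where $\Xi_Q$ is the $Qus$ baryon with a $C\gamma_5$ diquark.

The SU(3) breaking in the tetraquark correlator is thus that of a measured baryon channel. Under ground-state dominance, the splitting is $M_{\Xi_c}-M_{\Lambda_c}=181$ MeV, compared with 45 MeV in [1].

## 8. The b-sector

The threshold expansion is best suited to bottom. For illustration take $m=4.8$ GeV, $\alpha=0.3$ and $t=3\ {\rm GeV}^{-1}$, so that $\kappa=14.4$ and $z=0.76$. The first-order Coulomb term alone lowers $M_T(t)$ by 224 MeV. In Eq. (19), the residual correction is only $\Delta=23$ MeV.

For Eqs. (21) and (22) we use the lattice value $\overline M_{\Xi_{bb}}=10166(38)$ MeV [18]. We also use the measured differences $M_{\Lambda_b}-\overline M_B=306$ MeV and $M_{\Xi_b}-M_{\Lambda_b}=175$ MeV, from the masses listed in [7].

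| State | Eqs. (21), (22) | Ref. [1] | Lattice |
|---|---|---|---|
| $T_{bb\bar u\bar d}$ | 10472(38) | 10501(98) | 10528(23) [19] |
| $T_{bb\bar u\bar s}$ | 10647(38) | 10521(83) | about 10660 [20] |

*Table 3. Masses in MeV. Our errors are those of the input only, and do not cover the assumption of ground-state dominance.*

## 9. Conclusions

We have obtained non-factorized NNLO results for the $1^+$ $T_{QQ}$ sum rule, where the published analyses stop at factorized NLO.

- Eq. (4) reduces all $O(\alpha_s^2)$ graphs, at any quark mass, to conventional correlators and one $J/\psi\,\pi$ term.
- Theorem 2 proves the cancellation of NLO and condensate terms that the $T_{cc}/X_c$ double ratio has to assume.
- Eqs. (17) and (18) give the NNLO correction explicitly near threshold, with the leading Coulomb terms of $Y$ summed to all orders.

The improvement is in the QCD side of the sum rule. Away from threshold, the NNLO term is reduced but not evaluated. We have made no numerical stability analysis and have not redetermined the $X$ and $Z$ masses.

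The masses in Sections 6–8 are conditional. They agree with those of heavy-quark symmetry [7] and are not more precise than the lattice values. For bottom they are compatible with the lattice, including the strange state. For charm they miss the observed state by 100 MeV, and our results do not support a few-MeV sum-rule determination of its mass.
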